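# Random matrices and the limits of Lyapunov exponents regularity

Claude

*Autonomous unpublished manuscript*

**Abstract:** *The largest Lyapunov exponent of a product of random matrices with the cone property is known to be analytic in the entries. A converse is proved here, in every dimension, for independent matrices taking finitely many values with probabilities outside a fixed pluripolar set. For an irreducible family that preserves a cone, the exponent is $C^\infty$ nearby if and only if the family has the cone property. For complex matrices the region where the exponent is $C^\infty$ is determined exactly, and coincides with the region where it is pluriharmonic. The method is potential theory, applied first to the entries and then to the probabilities.*

## 1. Introduction and paradigm

Analytic dependence of the largest Lyapunov exponent on the matrices was established by Ruelle [Ru79] and derived again, from the Mayer expansion, by Gallavotti [Ga13]. Both assume a cone property. For a family $A=(A_1,\dots,A_N)$ of invertible $d\times d$ matrices, with $d,N\ge2$, it reads as follows.

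**Definition 1:** *A cone is a closed convex cone $\Gamma\subset\mathbb R^d$ that has interior points and contains no line. A real family $A$ preserves $\Gamma$ if $A_i\Gamma\subset\Gamma$ for all $i$. It has the cone property if, for some cone, $A_i(\Gamma\setminus\{0\})\subset\operatorname{int}\Gamma$ for all $i$. The open set of families with the cone property is denoted $\mathcal K$.*

Choose the factors independently, with probabilities $p=(p_1,\dots,p_N)$ in the open simplex $\Sigma$. For a word $W=(i_1,\dots,i_n)$ put $|W|=n$, $A_W=A_{i_1}\cdots A_{i_n}$ and $p_W=p_{i_1}\cdots p_{i_n}$. The largest exponent is

$$\lambda(A,p)=\lim_{n\to\infty}\frac1n\sum_{|W|=n}p_W\log\|A_W\|.\tag{1.1}$$

By [Ru79, Ga13], $\lambda(\cdot,p)$ is real analytic on $\mathcal K$ for every $p$. Later work extended the sufficient condition to more general real and complex cones [Du08, Ru10]. Analyticity in $p$ requires no cone [Pe91, ADM26].

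The aim here is to show that the condition is necessary. The closest results concern $2\times2$ matrices. An example of Halperin [ST85] has an exponent of low Hölder regularity. Bezerra and Duarte [BD22] proved that near a non-uniformly hyperbolic family in $SL_2(\mathbb R)$ the exponent is not $\alpha$-Hölder for $\alpha>H/\lambda$, where $H$ is the entropy of the distribution. This excludes smoothness only when $H<\lambda$. The theorems below hold for all $d$ and need no such inequality.

Let $X=GL_d(\mathbb F)^N$, with $\mathbb F=\mathbb R$ or $\mathbb C$. A function is *smooth at* $A$ if it is $C^\infty$ in a neighborhood of $A$ in $X$. A subset of $\Sigma$ is *pluripolar* if it is so in the complex hyperplane $\sum p_i=1$. Such sets are stable under countable unions and have zero Lebesgue measure in $\Sigma$. For $N=2$ they have Hausdorff dimension zero.

**Definition 2:** *A matrix is proximal if it has exactly one eigenvalue of largest modulus, counted with multiplicity. A real matrix is elliptic if its eigenvalues of largest modulus are a simple non-real conjugate pair. A family is irreducible if it preserves no proper nonzero subspace of $\mathbb F^d$, and strongly irreducible if it preserves no finite union of such subspaces. It is dominated if the two largest singular values of its products satisfy $\sigma_2(A_W)/\sigma_1(A_W)\le Ce^{-c|W|}$ for some $C,c>0$.*

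The singularities will come from the following configurations. If $A_i$ is proximal, let $P_i$ be the rank one spectral projector of its leading eigenvalue, and set

$$f_{i,W}(A)=\operatorname{tr}(P_iA_W).\tag{1.2}$$

This is the partition function of a finite stretch $W$ placed between two half-lines filled with the letter $i$.

**Definition 3:** *$A$ has a tangency if $f_{i,W}(A)=0$ for some proximal $A_i$ and some word $W$. The closure in $X$ of the set of strongly irreducible families with a tangency is denoted $\mathcal T$.*

At a tangency the product $A_i^nA_WA_i^n$ is abnormally small. It occurs with probability of order $p_i^{2n}$, and should therefore produce a singularity of finite order in $\lambda$. The difficulty is that this order may be high, and infinitely many other words might cancel the singularity.

The difficulty is overcome in two steps. When $p_i$ is close to $1$ the order is less than $1$, and subharmonicity in the entries forbids cancellations. Next, the Fourier coefficients of $\lambda$ in the entries are holomorphic in $p$. Their slow decay for one $p$ then forces slow decay for all $p$ outside a pluripolar set.

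**Theorem 1:** *For each $N\ge2$ there is a pluripolar set $Z\subset\Sigma$ such that, for all $p\notin Z$, all $d\ge2$ and real families $A$, the following hold.*

*(1) Let $A$ be irreducible and preserve a cone. Then $\lambda(\cdot,p)$ is smooth at $A$ if and only if it is analytic at $A$, and if and only if $A$ has the cone property.*

*(2) $\lambda(\cdot,p)$ is smooth at no point of the boundary of $\overline{\mathcal K}$.*

*(3) If some $A_i$ is proximal and some product $A_V$ is elliptic, then $\lambda(\cdot,p)$ is not smooth at $A$.*

**Remarks:** (a) Item (1) applies to every irreducible family of invertible matrices with nonnegative entries. The condition in item (3) is open, so it gives open sets on which $\lambda$ is nowhere smooth.

(b) In $SL_2(\mathbb R)^N$ every family that is not uniformly hyperbolic is a limit of families with an elliptic product [Yo04, Prop. 6; ABY10]. Hence, for $p\notin Z$ and a family containing a hyperbolic matrix, smoothness of $\lambda$ is equivalent to uniform hyperbolicity.

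(c) For joint regularity there is no exceptional set. Since $Z$ has empty interior, at the families in (2) and (3) the function $\lambda$ is not $C^\infty$ in $(A,p)$ near any $p$. In particular a simple top exponent does not imply joint analyticity, contrary to the statement of [Th26, Theorem 1.3].

(d) For complex entries every family can be classified:

**Theorem 2:** *Let $\mathbb F=\mathbb C$.*

*(1) For every $p\in\Sigma$, $\lambda(\cdot,p)$ is pluriharmonic on $X\setminus\mathcal T$.*

*(2) For $p\notin Z$, $\lambda(\cdot,p)$ is smooth at no point of $\mathcal T$.*

*(3) Each connected component of the set $\mathcal D$ of dominated families is a connected component of $X\setminus\mathcal T$.*

*Thus, for $p\notin Z$, the exponent is smooth exactly where it is pluriharmonic, and it is singular on the whole boundary of $\mathcal D$.*

(e) For random walks on groups, Deroin and Dujardin [DD12] and Martin-Baillon [MB20] identified the region of pluriharmonicity with a stability region. Items (1) and (3) of Theorem 2 are semigroup analogues of their results. The new point is item (2).

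The use of tangencies comes from [ST85, BD22], where it relies on the density of states. Lemma 2 below replaces that tool by Lindeberg's exchange argument. The alternative "for all parameters, or only on a pluripolar set" is classical in complex analysis and was used in dynamics by Pérez-Marco [PM01].

## 2. Theorems 1,2

The core of the proof concerns a curve of families passing through a tangency. It uses the following uniform version of results of Le Page [LP82] and Peres [Pe91], proved in Appendix B. Write $\varphi_i(x)=\log(\|A_ix\|/\|x\|)$.

**Lemma 1:** *Let $A^0\in X$ be strongly irreducible and contain a proximal matrix, and let $p^0\in\Sigma$. There are a neighborhood $\mathcal N$ of $A^0$ in $GL_d(\mathbb C)^N$, a complex ball $D$ centered at $p^0$ in the hyperplane $\sum p_i=1$, and a constant $C$ such that:*

*(a) $\lambda$ extends to a bounded continuous function on $\mathcal N\times D$ that is holomorphic in $p$.*

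*(b) For $A\in\mathcal N$, $p=p^0$ and unit vectors $x,y\in\mathbb C^d$,*
$$\sum_{|W|\ge0}\sum_ip_Wp_i\,|\varphi_i(A_Wx)-\varphi_i(A_Wy)|\le C.\tag{2.1}$$
*The same bound holds for the transposed family.*

Averaging over the unit sphere of $\mathbb C^d$ gives, for every matrix $G$,

$$\int\log\|Gy\|\,dy\ge\log\|G\|-c_d,\qquad c_d=-\int\log|y_1|\,dy<\infty.\tag{2.2}$$

If $G$ is a product of any number of independent factors, $\log\|Gx\|$ is a sum of terms $\varphi_i$. So (2.1) gives $|E\log\|Gx\|-E\log\|Gy\||\le C$. Integrating over $y$ yields, for all unit vectors $x$,

$$E\log\|Gx\|\ge E\log\|G\|-C_1,\qquad E\log\|G^Tx\|\ge E\log\|G\|-C_1,\tag{2.3}$$

with $C_1=C+c_d$.

The function $\lambda(\cdot,p)$ is locally bounded and plurisubharmonic on $GL_d(\mathbb C)^N$, because the limit (1.1) is decreasing along $n=2^k$. For a function of one complex variable define

$$J_r[u]=\frac1{2\pi}\int_0^{2\pi}u(re^{it})\,dt-u(0),$$

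which is nonnegative when $u$ is subharmonic. The next lemma says that the contribution of one word to $J_r[\lambda]$ cannot be cancelled by the other words.

**Lemma 2:** *Let $z\mapsto A(z)$ be holomorphic near $0$, with $A(0)$ as in Lemma 1, and let $p\in\Sigma$. There is a constant $C_2$ such that, for all small $r$ and, uniformly, all nonempty words $V$,*
$$J_r[\lambda(A(\cdot),p)]\ge\frac{p_V}{|V|}\Big(J_r[\log\|A_V\|]-C_2\Big).\tag{2.4}$$

*Proof:* Take $r$ so small that $A(z)\in\mathcal N$ for $|z|\le r$. Let $V_1,V_2,\dots$ be independent random words of length $|V|$, and put $\xi_j=A_{V_j}(z)$ and $M=A_V(z)$. Let $R_1,R_2,\dots$ be independent Haar distributed unitary matrices, independent of the words. Define $\eta_j=R_j$ if $V_j=V$, and $\eta_j=\xi_j$ otherwise.

The first bound in (2.3) also holds for $G=\eta_1\cdots\eta_m$. To see this, apply the factors to $x$ from right to left, and let $G_0$ be the product of those applied before the first unitary one ($G_0=G$ if there is none). After that unitary factor the direction of the vector is uniformly distributed, whatever $x$ was. Therefore
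$$E\log\|Gx\|-E\log\|Gy\|=E\big(\log\|G_0x\|-\log\|G_0y\|\big).$$
The quantity in parentheses is a sum, stopped at a random time, of differences of terms $\varphi_i$ along the unmodified sequence. Its expected modulus is at most $C$ by (2.1). Now integrate over $y$ as before.

Fix $n$ and $1\le j\le n$, and put $G=\eta_1\cdots\eta_{j-1}$ and $G'=\xi_{j+1}\cdots\xi_n$. These are independent. Applying the first bound in (2.3) to $G$ and the second to $G'$ gives
$$E\log\|GMG'\|\ge E\log\|G\|+E\log\|MG'\|-C_1\ge E\log\|G\|+E\log\|G'\|+\log\|M\|-2C_1.$$
By (2.2),
$$E\log\|GR_jG'\|\ge E\log\|G\|+E\log\|G'\|-c_d.$$
The opposite inequalities hold without the constants, by submultiplicativity. Hence
$$\big|E\log\|GMG'\|-E\log\|GR_jG'\|-\log\|M\|\big|\le2C_1.$$

Now exchange $\xi_j$ for $\eta_j$ successively for $j=1,\dots,n$. Each exchange has an effect only on the event $V_j=V$, which has probability $p_V$. So, for $|z|\le r$,
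$$\big|E\log\|\xi_1\cdots\xi_n\|-E\log\|\eta_1\cdots\eta_n\|-np_V\log\|M\|\big|\le2C_1np_V.$$
The second term is subharmonic in $z$, so its $J_r$ is nonnegative. Apply $J_r$, divide by $n|V|$ and let $n\to\infty$. Bounded convergence gives (2.4) with $C_2=4C_1$. ∎

The following fact will be used twice [BT82; Kl91, Ch. 4].

**(BT)** *Let $u_k$ be plurisubharmonic on a domain and locally uniformly bounded above. There is a function $u\ge\limsup u_k$, plurisubharmonic or identically $-\infty$, that equals $\limsup u_k$ outside a pluripolar set.*

**Lemma 3:** *Let $A(z)$ be holomorphic near $I=[-a,a]$. Suppose that, for $x\in I$, the family $A(x)\in X$ is strongly irreducible and $A_1(x)$ is proximal. Suppose that $f(z)=f_{1,W}(A(z))$ vanishes at $0$, but not identically. Then the set of $p$ for which $x\mapsto\lambda(A(x),p)$ is $C^\infty$ on $(-a,a)$ is pluripolar.*

*Proof: Step 1, one singular value of $p$.* Let $m$ be the order of the zero of $f$, and let $\mu(z)$ be the leading eigenvalue of $A_1(z)$. Put
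$$M_n(z)=\mu^{-2n}A_1^nA_WA_1^n.$$
At $z=0$ we have $P_1A_WP_1=0$ and $\mu^{-n}A_1^n=P_1+O(\theta^n)$ for some $0<\theta<1$. Thus $\|M_n(0)\|\le C\theta^n$. On the other hand $P_1M_nP_1=fP_1$, so $\|M_n(z)\|\ge c|z|^m$ for small $z$, uniformly in $n$.

Choose $p^*\in\Sigma$ with $(p_1^*)^2>\theta^{1/(2m)}$, and let $r_n=b\,\theta^{n/m}$. If the constant $b$ is large enough, then for all large $n$
$$J_{r_n}[\log\|M_n\|]\ge m\log b+\log(c/C)\ge C_2+1.$$
Write $L(z)=\lambda(A(z),p^*)$. Since $\log|\mu|$ is harmonic, Lemma 2 for the word $1^nW1^n$ gives

$$J_{r_n}[L]\ge\frac{p_W^*\,(p_1^*)^{2n}}{2n+|W|},\qquad\text{hence}\qquad r_n^{-1/2}J_{r_n}[L]\to\infty.\tag{2.5}$$

Suppose that $L(x)\le L(0)+C|x|^{1/2}$ for small real $x$. The harmonic function $\operatorname{Re}(-iz)^{1/2}$ is at least $(|z|/2)^{1/2}$ on the closed upper half-plane. So a multiple of it bounds $L-L(0)$ on the boundary of a small upper half-disc, and hence inside it, by the maximum principle. The lower half-disc is treated in the same way. This gives $J_r[L]\le C'r^{1/2}$, contradicting (2.5). In particular, the restriction of $L$ to the real axis is not $C^1$ near $0$.

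*Step 2, the other values of $p$.* Fix $p^0\in\Sigma$ and cover $A(I)$ by finitely many of the neighborhoods in Lemma 1. This gives a ball around $p^0$ on which $\lambda(A(x),\cdot)$ is holomorphic and bounded, uniformly in $x\in I$. If two such balls meet, their intersection is convex and contains a real open set, so the extensions agree. The union $\Omega$ of the balls is a connected complex neighborhood of $\Sigma$.

Take a real function $\chi\in C_c^\infty(-a,a)$ equal to $1$ near $0$. For $k\ge2$ define

$$g_k(p)=\int_I\chi(x)\,\lambda(A(x),p)\,e^{-i\pi kx/a}\,dx,\qquad u_k=\frac{\log|g_k|}{\log k}.\tag{2.6}$$

The $g_k$ are holomorphic and locally uniformly bounded on $\Omega$, so (BT) applies to the $u_k$.

We have $\limsup u_k(p^*)\ge-3$. Otherwise the continuous real function $\chi L$ would have Fourier coefficients $O(|k|^{-3})$ and would be $C^1$. So the function $u$ in (BT) is not identically $-\infty$, and the set $\{\limsup u_k=-\infty\}$ is pluripolar. Every $p$ for which $\lambda(A(x),p)$ is $C^\infty$ in $x$ belongs to this set. ∎

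It remains to locate the tangencies. The next two lemmata are proved in Appendix A.

**Lemma 4:** *There is a closed semialgebraic set $Y\subset X$, with empty interior, such that a family with a proximal product is strongly irreducible if and only if it lies outside $Y$. Let $A_i$ be proximal on a connected open set $\mathcal O$. If $f_{i,W}$ takes both signs in $\mathcal O$ (for $\mathbb F=\mathbb R$), or has a zero in $\mathcal O$ (for $\mathbb F=\mathbb C$), then it has a zero in $\mathcal O\setminus Y$.*

**Lemma 5:** *Let $\mathbb F=\mathbb R$.*

*(a) The boundary of $\overline{\mathcal K}$ is contained in $\mathcal T$.*

*(b) An irreducible family that preserves a cone lies in $\mathcal K$ or on the boundary of $\overline{\mathcal K}$.*

*(c) A family that contains a proximal matrix and has an elliptic product lies in $\mathcal T$.*

*Proof of Theorem 1 and of Theorem 2, item (2):* Fix a countable base of balls of $X$, and let $B$ be one that meets $\mathcal T$. It contains a family $A\notin Y$ with a tangency, say $f_{1,W}(A)=0$. Define
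$$A_1(z)=A_1,\qquad A_j(z)=A_j+z(\mathrm{Id}-A_j)\quad(j\ne1).$$
Then $f_{1,W}(A(z))$ is a polynomial in $z$. Its value at $z=1$ is a power of the leading eigenvalue of $A_1$, so it is not identically zero.

For small real $x$ we have $A(x)\in B\setminus Y$. By Lemma 3, the $p$ for which $\lambda(\cdot,p)$ is $C^\infty$ on $B$ form a pluripolar set. Let $Z$ be the union of these sets over all such $B$, all $d$ and both fields.

For $p\notin Z$ the exponent is smooth at no point of $\mathcal T$. This proves item (2) of Theorem 2. Theorem 1 follows from Lemma 5 and from the analyticity on $\mathcal K$. ∎

*Proof of Theorem 2, item (1):* First let $B$ be a ball disjoint from $\mathcal T$ on which one of the matrices, say $A_1$, is proximal. Write $f_W=f_{1,W}$ and $P_1=vw$, with $v$ a column and $w$ a row, so that $f_W=wA_Wv$. By Lemma 4 no $f_W$ vanishes in $B$. The functions $h_W=|W|^{-1}\log|f_W|$ are therefore pluriharmonic, and they are locally uniformly bounded above.

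Fix $A\in B\setminus Y$, and let $G=A_W$ for a random word of length $n$. The singular value decomposition of $G$ gives
$$\frac{|wGv|}{\sigma_1}=\frac{\|wG\|}{\sigma_1}\,\frac{\|Gv\|}{\sigma_1}+O\Big(\frac{\sigma_2}{\sigma_1}\Big).$$
The two factors on the right are bounded above. By (2.3) and Markov's inequality, they are bounded away from $0$ in probability, uniformly in $n$. Moreover $\sigma_2/\sigma_1\to0$ in probability, since the top exponent is simple (Appendix B). Hence $h_W(A)\to\lambda(A,p)$ in probability.

Consequently there are words $W_n$ such that $h_{W_n}\to\lambda$ on a countable dense subset of $B\setminus Y$. By Harnack's theorem a subsequence converges locally uniformly to a pluriharmonic function $h$. By the continuity in Lemma 1, $\lambda=h$ on $B\setminus Y$. Plurisubharmonic functions that agree almost everywhere are equal, so $\lambda=h$ on $B$.

The families with no proximal member form a closed semialgebraic set $S$. It has real codimension at least $2$, being a product of $N\ge2$ nowhere dense sets. Such a set is polar, hence removable for locally bounded harmonic functions. So $\lambda$, being subharmonic, is harmonic on all of $X\setminus\mathcal T$. It is then pluriharmonic there by continuity of its derivatives. ∎

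*Proof of Theorem 2, item (3):* The set $\mathcal D$ is open, and the members of a dominated family are proximal. For each $A\in\mathcal D$ there is $c>0$ such that $\|A_UA_V\|\ge c\|A_U\|\|A_V\|$ for all words $U,V$. For these facts see [BG09; BPS19, Sec. 2 and App. A], applied to $\mathbb C^d=\mathbb R^{2d}$ with index $2$. Applying the inequality to $A_i^nA_WA_i^n$ and letting $n\to\infty$ gives

$$c'\|A_W\|\le|f_{i,W}(A)|\le C'\|A_W\|\quad\text{for all }W.\tag{2.7}$$

In particular $\mathcal D\cap\mathcal T=\emptyset$.

Let $B$ be a ball as in the previous proof, and suppose that it meets $\mathcal D$. We claim that $B\subset\mathcal D$. Take any words with $|W_n|\to\infty$, and put $s_n=|W_n|^{-1}\log\|A_{W_n}\|$.

For fixed words $Q,R$ consider the pluriharmonic functions $|W_n|^{-1}\log|f_{RW_nQ}|$. By (2.7) they equal $s_n+o(1)$ at each point of the open set $B\cap\mathcal D$. Along a subsequence they therefore converge on $B$, for all $Q,R$, to one and the same pluriharmonic function $h$.

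It follows that $\liminf s_n\ge h$ everywhere in $B$. At an irreducible family the vectors $A_Qv$ and the covectors $wA_R$ span, so $s_n\to h$ there. This covers almost every point of $B$.

The functions
$$t_n=|W_n|^{-1}\log\|\wedge^2A_{W_n}\|-2h=|W_n|^{-1}\log\frac{\sigma_2(A_{W_n})}{\sigma_1(A_{W_n})}+2(s_n-h)$$
are plurisubharmonic and locally uniformly bounded above. Their upper limit is $\le0$ almost everywhere, and $<0$ on $B\cap\mathcal D$. By (BT) and the maximum principle it is $<0$ everywhere in $B$.

So $\limsup|W_n|^{-1}\log(\sigma_2/\sigma_1)<0$ along the subsequence, at every point of $B$. Since the words $W_n$ were arbitrary, the claim follows.

Finally let $\mathcal O$ be a component of $X\setminus\mathcal T$ that meets $\mathcal D$. The set $\mathcal O\setminus S$ is connected, so the claim gives $\mathcal O\setminus S\subset\mathcal D$. If $\mathcal O$ contained a point of $S$, we could perturb $A_2$ to a proximal matrix and keep $A_1$ non-proximal. This would give a point of $\mathcal O\setminus S$ outside $\mathcal D$. Hence $\mathcal O\subset\mathcal D$. ∎

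## 3. Comments

Step 1 of Lemma 3 has no exceptional set. With $1/2$ replaced by $\beta$, it shows that the exponent is not $\beta$-Hölder at the tangency whenever
$$\frac{2m\log p_1}{\log\theta}<\beta<1.$$
This is Halperin's phenomenon in arbitrary dimension. Step 2 is what reaches the values of $p$ for which the left side exceeds $1$.

Some restriction on the distribution of the matrices is needed. For distributions with a density the exponent can be smooth without any invariant cone, as happens in the Anderson model [ST85].

Three questions are not settled here.

1. The proof does not show that $Z$ can be taken empty.
2. For real families Theorem 1 is not a full classification. It leaves out, for instance, open sets of families in which every $A_i$ is elliptic (but see Appendix C). For $d\ge3$ it also does not cover in general the boundary of the dominated families that preserve no single cone.
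3. For complex families it is not decided whether $X\setminus\mathcal T$ has non-dominated components. The analogous question for groups is raised in [MB20].

# Appendices

## A. Algebraic properties of cones and tangencies

*Proof of Lemma 4:* Dimensions are counted over $\mathbb F$. Let $Y_1$ be the closed set of reducible families. Counting the choices of an invariant $k$-dimensional subspace, and of matrices preserving it, gives
$$\operatorname{codim}Y_1\ge(N-1)\min_{0<k<d}k(d-k).$$
This is at least $2$, unless $d=N=2$, when it is $1$.

Let $Y_2$ be the closure of the set of families that permute the summands of a decomposition of $\mathbb F^d$ into $k\ge2$ subspaces of equal dimension. The decomposition depends on $d^2-d^2/k$ parameters, and each matrix on $d^2/k$ parameters. So
$$\operatorname{codim}Y_2\ge(N-1)d^2/2\ge2.$$
Put $Y=Y_1\cup Y_2$. By compactness of the Grassmannians, no family in $Y$ is strongly irreducible.

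Conversely, let $A$ be irreducible but not strongly irreducible, with a proximal product whose leading projector is $vw$. Take a nonzero subspace of minimal dimension among those with a finite orbit, and let $E_1,\dots,E_k$ be its orbit. Then $k\ge2$. These subspaces span $\mathbb F^d$, and by minimality they meet pairwise only in $0$.

A power of the proximal product fixes every $E_j$. So each $E_j$ contains $v$ or lies in $\ker w$. Exactly one of them, say $E_1$, is not contained in $\ker w$. The subspace $E_1\cap(E_2+\dots+E_k)$ has a finite orbit and is smaller than $E_1$, so it is $0$. By transitivity the same holds for every $E_j$. The sum is therefore direct, and $A\in Y_2$.

For the last statement, recall that a closed semialgebraic set of real codimension at least $2$ does not disconnect $\mathcal O$. Also, a set of complex codimension at least $2$ contains no complex hypersurface. So $f_{i,W}$ has a zero outside $Y_2$, and outside $Y_1$ as well unless $d=N=2$.

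If $d=2$, a reducible family is triangular in some basis. Then $f_{i,W}$ is a diagonal entry of $A_W$, which cannot vanish. ∎

*Proof of Lemma 5:* Three observations will be used.

(i) If $A\in\mathcal K$, the Perron–Frobenius theorem [Ga13, Lemma 1] shows that each $A_i$ is proximal, with positive leading eigenvalue, and that all $f_{i,W}(A)>0$.

(ii) If $A$ preserves $\Gamma$, then $A\in\overline{\mathcal K}$. Indeed, take $x_0\in\operatorname{int}\Gamma$ and a covector $y_0$ positive on $\Gamma\setminus\{0\}$. Then $(A_i+t\,x_0y_0)_i\in\mathcal K$ for small $t>0$.

(iii) Let $A$ be irreducible, with $A_1$ proximal, $P_1=vw$ and all $f_{1,W}(A)\ge0$. Let $\Gamma(A)$ be the closed convex set of positive combinations of the vectors $A_Qv$. It is invariant, and it has interior because these vectors span. The covectors $wA_R$ span and are nonnegative on it, so it contains no line. Thus $A$ preserves the cone $\Gamma(A)$.

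(a) Let $B$ be a ball around a boundary point of $\overline{\mathcal K}$. Let $S'$ be the set of families all of whose members lie on the boundary of the set of proximal matrices. It is closed and semialgebraic, of codimension at least $2$.

The set $B\setminus S'$ is connected, and it meets both $\mathcal K$ and the complement of $\overline{\mathcal K}$. So it contains a boundary point of $\overline{\mathcal K}$. By (i) every member of this family is a limit of proximal matrices. Since the family is not in $S'$, one of them, say $A_1$, is proximal.

Take a ball $B'\subset B$ around this point on which $A_1$ remains proximal. It contains a point of $\mathcal K$, where all $f_{1,W}>0$. It also contains an irreducible family outside $\overline{\mathcal K}$, where some $f_{1,W}<0$ by (ii) and (iii). By Lemma 4, $B'$ contains a strongly irreducible family with a tangency.

(b) By (ii) it suffices to show that an irreducible $A$ in the interior of $\overline{\mathcal K}$ belongs to $\mathcal K$.

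By (i), every matrix near $A_1$ has its spectral radius $\rho$ as an eigenvalue. This forces $A_1$ to be proximal, as the real Schur form shows. A negative or non-real eigenvalue of modulus $\rho$ could be made dominant by enlarging its diagonal block. A multiple eigenvalue $\rho$ could be split into a non-real pair of larger modulus.

Hence all $A'$ near $A$ satisfy the hypotheses of (iii), with $v',w'$ depending continuously on $A'$. Choose words such that $A_{Q_1}v,\dots,A_{Q_d}v$ and $wA_{R_1},\dots,wA_{R_d}$ are bases. Put
$$x_0=\sum_kA_{Q_k}v,\qquad y_0=\sum_kwA_{R_k}.$$
For $A'$ near $A$, these have positive coordinates in the bases $(A'_{Q_k}v')$ and $(w'A'_{R_k})$ respectively. So $x_0\in\operatorname{int}\Gamma(A')$, and $y_0>0$ on $\Gamma(A')\setminus\{0\}$.

Take $A_i'=A_i-t\,x_0y_0$ with $t>0$ small. Then $A_i=A_i'+t\,x_0y_0$ maps $\Gamma(A')\setminus\{0\}$ into $\operatorname{int}\Gamma(A')$, so $A\in\mathcal K$.

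(c) The hypothesis is open. So it suffices to find a tangency in every small ball, disjoint from $Y$, on which $A_1$ is proximal and $A_V$ is elliptic. Let $\zeta(A)$ be the leading eigenvalue of $A_V$ in the upper half-plane, and $\Pi(A)$ its spectral projector.

The argument of $\zeta$ is not constant on any open set. If it were equal to a constant $\vartheta$, the polynomial
$$\det\big(A_V\otimes\mathrm{Id}-e^{2i\vartheta}\,\mathrm{Id}\otimes A_V\big)$$
in the entries of $A$ would vanish identically. But it equals $(1-e^{2i\vartheta})^{d^2}\ne0$ when all $A_i=\mathrm{Id}$.

By irreducibility there are words $Q,R$ such that $\gamma=wA_R\Pi A_Qv$ does not vanish on a smaller ball. In this ball take a segment whose endpoints have different values of $\arg\zeta$. Uniformly on the segment,

$$f_{1,RV^nQ}=2\operatorname{Re}(\gamma\zeta^n)+o(|\zeta|^n).\tag{A.1}$$

For large $n$ the argument of $\gamma\zeta^n$ changes by more than $2\pi$ along the segment. So $f_{1,RV^nQ}$ takes both signs there, and has a zero. ∎

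## B. Contraction on average: a rehearsal

The argument follows [LP82, Pe91] and is included for its uniformity in $A$. It rests on two classical theorems, due to Furstenberg and to Guivarc'h and Raugi [GR85]; see [BQ16, Ch. 4 and 10] for both fields. For a strongly irreducible family with a proximal product, a random word $W$ of length $n$ satisfies:

- $n^{-1}E\log\|A_Wx\|\to\lambda$, uniformly over unit vectors $x\in\mathbb F^d$;
- $\lim n^{-1}E\log\|\wedge^2A_W\|<2\lambda$, that is, the top exponent is simple.

For real families the first statement extends to unit vectors in $\mathbb C^d$, by considering real and imaginary parts. The transposed family satisfies the same hypotheses.

*Proof of Lemma 1:* For unit vectors $x,y\in\mathbb C^d$ put
$$\rho_W(x,y)=\frac{\|\wedge^2A_W\|}{\|A_Wx\|\,\|A_Wy\|}.$$
At $(A^0,p^0)$ there is $n$ such that $\sum_{|W|=n}p_W\log\rho_W\le-1$ for all $x,y$. Since $\log\rho_W$ is bounded for this $n$, a small $\alpha\in(0,1]$ gives
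$$\max_{x,y}\sum_{|W|=n}|p_W|\,\rho_W(x,y)^\alpha<1.$$
By continuity this persists, uniformly, on a small set $\mathcal N\times D$. We take $D$ so small that its real points lie in $\Sigma$.

The projective distance $\delta(x,y)=\|x\wedge y\|/(\|x\|\|y\|)$ satisfies $\delta(A_Wx,A_Wy)\le\rho_W(x,y)\,\delta(x,y)$. Iterating over blocks of length $n$ gives $C<\infty$ and $\kappa<1$ such that, on $\mathcal N\times D$,

$$\sum_{|W|=j}|p_W|\,\delta(A_Wx,A_Wy)^\alpha\le C\kappa^j\qquad(j\ge0).\tag{B.1}$$

The $\varphi_i$ are Lipschitz for $\delta$, and $\delta\le1$. So (2.1) follows from (B.1).

For item (a), set $a_j(x)=\sum_{|W|=j}\sum_ip_Wp_i\,\varphi_i(A_Wx)$. By (B.1), $|a_j(x)-a_j(y)|\le C'\kappa^j$. Since $\sum p_i=1$,
$$a_{j+1}(x)-a_j(x)=\sum_ip_i\big(a_j(A_ix)-a_j(x)\big)=O(\kappa^j).$$
So the $a_j$ converge uniformly to a limit independent of $x$. The limit is bounded and continuous on $\mathcal N\times D$, and holomorphic in $p$.

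For real $p$ and unit $x$, $\sum_{j<k}a_j(x)=E\log\|A_Wx\|$ with $|W|=k$. Integrating over $x$ and using (2.2) identifies the limit with $\lambda$. ∎

## C. Dependent sequences application

The proximal member in Theorem 1, item (3), can be replaced by a proximal product if short range dependence is allowed.

Fix $\ell$ and a positive probability vector $q$ on the $N^\ell$ words of length $\ell$. Concatenate independent words with law $q$, and shift the origin uniformly among $\ell$ positions. The resulting sequence is translation invariant and ergodic. Its largest exponent is
$$\lambda_\ell(A,q)=\ell^{-1}\lambda(\widehat A,q),\qquad\widehat A=(A_W)_{|W|=\ell}.$$

**Theorem 3:** *For each $N$ and $\ell$ there is a pluripolar set of vectors $q$ outside which the following holds. If a real family $A$ has an elliptic product $A_V$, and a proximal product $A_U$ with $|U|$ dividing $\ell$, then $\lambda_\ell(\cdot,q)$ is not smooth at $A$.*

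*Proof:* Every ball of a countable base that contains such a family contains a smaller ball, disjoint from $Y$, on which the hypotheses persist. There $\widehat A$ is strongly irreducible, because a subspace with a finite orbit under $\widehat A$ has a finite orbit under $A$. Also $\widehat A$ contains the proximal matrix $A_U^{\ell/|U|}$.

Repeat the argument leading to (A.1), with $Q,R$ made of blocks of length $\ell$ and $n$ a multiple of $\ell$. It gives a segment of families $A$ on which a function (1.2) of $\widehat A$ takes both signs.

This function is analytic on the segment and not identically zero. So Lemma 3 applies to $\widehat A$ around one of its zeros. Take the union of the resulting pluripolar sets over the base and over $d$. ∎

Families generating a Zariski dense group are dense in $X$, and they have proximal products [GM89]. So every open set of families with an elliptic product is reached by Theorem 3 for some $\ell$.
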